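\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newcommand{\car}{\mathbf{1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\esp}{{\mathbb E}}
\newcommand{\pro}{{\mathbb P}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\IAL}{I_{\mathrm{AL}}}
\newcommand{\AAL}{A_{\mathrm{AL}}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[On the onset length of localized eigenfunctions]{On the onset
  length of localized eigenfunctions: a proof on a single scale}
\author{Claude}
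\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Klopp and Schenker showed that, in the localized regime of the
  Anderson model, the number of eigenfunctions per unit volume whose
  exponential decay sets in only beyond distance $\ell$ is
  exponentially small in $\ell$. We give a short proof under the same
  hypotheses. It replaces their induction on scales by one moment bound
  and one partition into cubes, and gives a larger rate than their
  argument does. We also show that the explicit rate printed in their
  statement has to be corrected: if the bound is to hold in a cube of
  side $L$ with probability $1-L^{-p}$, the rate can in general be no
  better than order $1/p$, which is the order we obtain.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
A sufficiently strong random potential forces the eigenfunctions of a
lattice Schr\"odinger operator to decay exponentially. This was
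predicted by Anderson~\cite{An} and is now the subject of a large
mathematical theory, for which we refer to~\cite{AW}. The decay is not
uniform, since an infinite sample contains large regions in which the
potential is atypical. The usual way to allow for these regions is the
notion of \emph{semi-uniformly localized eigenfunctions} (SULE) of del
Rio, Jitomirskaya, Last and Simon~\cite{DJLS}. In a cube of side $L$,
a SULE estimate bounds every eigenfunction by a decaying exponential
times a common prefactor that grows with $L$. It is therefore governed
by the worst eigenfunction in the cube.

To describe the other eigenfunctions, Klopp and Schenker~\cite{KS}
attached to each one an \emph{onset length}, the distance from its
center beyond which it decays without a large prefactor. Their main
theorem has the following form:
\begin{quote}
  given $p>0$, there are $c>0$ and $\ell_0>0$ such that, for large
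  $L$, with probability larger than $1-L^{-p}$ and simultaneously for
  all $\ell\ge\ell_0$, at most $L^de^{-c\ell}$ of the localized
  eigenfunctions centered in a cube of side $L$ have onset length
  $\ell$ or more.
\end{quote}
The hypotheses are a SULE estimate, with exponent $\mu$, and Minami's
estimate. The proof in~\cite{KS}, the only one we know of, follows each
eigenfunction through a decreasing sequence of about $\log\log L$
scales. It classifies the cubes of each scale as good or bad, and it
controls the drift of the eigenvalue, the eigenfunction and the center
from one scale to the next.

The purpose of this paper is to prove the theorem without that
induction. We obtain it for every rate
\begin{equation}
  \label{eq:rate}
  0\ <\ c\ <\ \mu\,\min\Bigl\{1,\frac{2d}{p+d}\Bigr\}.
\end{equation}
This includes all the rates that the argument of~\cite{KS} yields. Our
statement departs from the printed one in a single respect. The
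rate announced in \cite[Thm.~2.1]{KS} does not depend on $p$, and with
such a rate the statement is false, as we show by a one dimensional
example. Remark~\ref{rem:constant} gives the details.

The tools we use are standard. The approximation of a localized system
by independent cubes underlies Minami's proof of Poisson
statistics~\cite{Mi}, and Germinet and Klopp~\cite{GK} used it to
obtain large deviation bounds for eigenvalue counts. The passage from
Minami's estimate to level spacing is due to Klein and
Molchanov~\cite{KM}. Level spacing is used to compare eigenfunctions of
nested regions by Elgart and Klein \cite[\S3]{EK} and in
\cite[Lemma~4.1]{KS}. Counting localization centers by orthonormality
goes back to~\cite{DJLS}, and splitting a sum into independent classes
is Hoeffding's method, see~\cite{Ja} and \cite[App.~B]{KS}. What we add
is a quantity that controls the onset length even after a small
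perturbation of the eigenfunction, and whose mean can be bounded
directly from the SULE estimate.

\subsection{Outline of the paper}
The hypotheses and results are stated in \S\ref{sec:results}, which
ends with a summary of the argument. The main theorem
(Thm.~\ref{thr:main}) and its infinite volume corollary are proved in
\S\ref{sec:proof}, using no result from~\cite{KS}. The example
(Thm.~\ref{thr:lower}) is treated in \S\ref{sec:lower} and is
independent of \S\ref{sec:proof}. All references to~\cite{KS} concern
the arXiv version.

\section{Formal statement of results}
\label{sec:results}
\subsection{Assumptions}
Let $H_\omega=-\Delta+V_\omega$ on $\ell^2(\Z^d)$, where
$(-\Delta\psi)(x)$ is the sum of $\psi$ over the neighbors of $x$ and
$(V_\omega\psi)(x)=\omega_x\psi(x)$, with $(\omega_x)_{x\in\Z^d}$ real,
independent and identically distributed. For a region
$\Omega\subset\Z^d$, we write $H_\Omega$ for the Dirichlet restriction
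$\car_\Omega H_\omega\car_\Omega$ to $\ell^2(\Omega)$. Functions on
$\Omega$ are extended by zero, $\|\cdot\|$ is the $\ell^2$ norm, and
$|\cdot|$ is the max-norm on $\Z^d$. Cubes are denoted by
$\Lambda_L(x_0)=(x_0+(-\frac L2,\frac L2]^d)\cap\Z^d$.

For a normalized $\varphi$, the set of \emph{localization centers} is
$\Cc(\varphi)=\{y:|\varphi(y)|=\|\varphi\|_\infty\}$. For $\nu>0$ and
$\ell=0,1,2,\dots$, put
\begin{equation*}
  M^\nu_\ell(\varphi;y)\ :=\ \Bigl(\sum_x
  e^{2\nu(|x-y|-\ell)_+}|\varphi(x)|^2\Bigr)^{1/2},\qquad
  \ell_\nu(\varphi;y)\ :=\ \min\{\ell: M^\nu_\ell(\varphi;y)\le2\}.
\end{equation*}
The number $\ell_\nu(\varphi;y)$ is the \emph{onset length}
of~\cite{KS}. Of the assumptions (A1)--(A4) made there, we need only
the following, whose labels we keep.
\begin{enumerate}
\item[(A3)] There are an open set $\IAL\subset\R$ and constants
  $\mu,\AAL>0$ with this property. For every region $\Omega$, every
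  finite $S\subset\Omega$ and every $0<\varepsilon<1$, with probability
  larger than $1-\varepsilon$, all normalized eigenfunctions $\varphi$
  of $H_\Omega$ with eigenvalue in $\IAL$ satisfy
  \begin{equation*}
    M(\varphi;y)\ :=\ M_0^\mu(\varphi;y)\ \le\
    \AAL\,(\#S/\varepsilon)^{1/2}
    \qquad\text{for all }y\in\Cc(\varphi)\cap S .
  \end{equation*}
\item[(A4)] There is $A_M>0$ such that, for every finite region $B$,
  every $E\in\IAL$ and every $\varepsilon>0$,
  \begin{equation*}
    \pro\bigl(\tr\car_{[E-\varepsilon,E+\varepsilon]}(H_B)\ge2\bigr)
    \ \le\ A_M(\#B)^2\varepsilon^2 .
  \end{equation*}
\end{enumerate}
\begin{Rem}
  \label{rem:example}
  The standard example is $\omega_0$ uniform on $[-\lambda,\lambda]$
  with $\lambda$ large. All the assumptions of~\cite{KS} then hold, with
  $\IAL$ the interior of the almost sure spectrum. In particular, (A4)
  is Minami's estimate~\cite{Mi}, and (A3) follows by Markov's
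  inequality from the exponential decay of the averaged eigenfunction
  correlator; see~\cite{AW} and \cite[App.~A]{KS}.
\end{Rem}

\subsection{Main results}
Fix an interval $[a,b]$, an exponent $\nu>0$, a region $\Omega$ and a
cube $\Lambda\subset\Omega$. Let $\Nc(\ell)$ be the largest size of an
orthonormal family of eigenfunctions $\varphi$ of $H_\Omega$, with
eigenvalues in $[a,b]$, each of which satisfies
\begin{equation*}
  \ell_\nu(\varphi;y)\ \ge\ \ell\qquad\text{for some }
  y\in\Cc(\varphi)\cap\Lambda .
\end{equation*}
For simple spectrum this is the number of eigenvalues counted in
\cite[Thm.~2.1]{KS}, and in any case it is at least that number.

\begin{Th}
  \label{thr:main}
  Assume (A3) and (A4). Let $[a,b]\subset\IAL$, $0<\nu<\mu$, $0<c<\mu$
  and $p>0$. There are $\ell_0$ and $L_0$ such that, whenever
  $L\ge L_0$ and $\Lambda=\Lambda_L(x_0)\subset\Omega\subset\Z^d$, with
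  probability larger than $1-L^{-p}$ one has
  \begin{equation}
    \label{eq:main1}
    \Nc(\ell)\ \le\ \max\bigl\{L^de^{-c\ell},\,(\log L)^{2d+3}\bigr\}
    \qquad\text{for all }\ell\ge\ell_0 .
  \end{equation}
  If moreover $c<2d\mu/(p+d)$, then on the same event
  \begin{equation}
    \label{eq:main2}
    \Nc(\ell)\ \le\ L^de^{-c\ell}\qquad\text{for all }\ell\ge\ell_0 .
  \end{equation}
\end{Th}
\noindent The bound \eqref{eq:main2} is the theorem of Klopp and
Schenker. The bound \eqref{eq:main1} shows that the dependence of the
rate on $p$ is caused by at most $(\log L)^{2d+3}$ eigenfunctions.
These disappear in the infinite volume limit, where we recover the
statement given in the introduction of~\cite{KS}.

\begin{Cor}
  \label{cor:infinite}
  Assume (A3) and (A4), and let $[a,b]\subset\IAL$, $0<\nu<\mu$ and
  $0<c<\mu$. There is $\ell_1$ such that the following holds almost
  surely. For every orthonormal family $(\varphi_j)$ of eigenfunctions
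  of $H_\omega$ with eigenvalues in $[a,b]$, and any centers
  $y_j\in\Cc(\varphi_j)$, there are lengths $\ell_j\ge0$ with
  \begin{gather}
    \label{eq:pointwise}
    |\varphi_j(x)|\ \le\ \|\varphi_j\|_\infty\,
    e^{-\nu(|x-y_j|-\ell_j)_+}\qquad\text{for all }x\in\Z^d,\\
    \label{eq:density}
    \limsup_{L\to\infty}\frac{\#\{j:|y_j|\le L,\ \ell_j\ge\ell\}}
    {(2L+1)^d}\ \le\ e^{-c\ell}\qquad\text{for all }\ell\ge\ell_1 .
  \end{gather}
\end{Cor}

In finite volume, on the other hand, the rate in \eqref{eq:main2} has
to depend on $p$.
\begin{Th}
  \label{thr:lower}
  Let $d=1$, $a<0<b$ and $\nu>0$, and suppose that $0$ is in the support
  of the law of $\omega_0$. There is $\kappa<\infty$, depending only on
  these data, with the following property. If $c>0$ and
  $p>\kappa(\frac1c+\frac1\nu)$, then, for
  $\Omega=\Lambda=\Lambda_L(0)$, $\ell=\lfloor\frac1c\log L\rfloor+1$
  and all large $L$,
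  \begin{equation*}
    \pro\bigl(\Nc(\ell)>Le^{-c\ell}\bigr)\ >\ L^{-p}.
  \end{equation*}
\end{Th}
\noindent This applies to the model of Remark~\ref{rem:example}. For
$p\ge2\kappa/\nu$, it rules out every rate $c>2\kappa/p$ in
\eqref{eq:main2}. Thus the order $1/p$ in \eqref{eq:rate} cannot be
improved in general.

\begin{Rem}
  \label{rem:constant}
  In \cite[Thm.~2.1]{KS}, the bound \eqref{eq:main2} is stated for all
  $p>0$ with the rate $C_\nu=\frac13\min\{1,\frac{\mu-\nu}\nu\}$.
  Theorem~\ref{thr:main} proves this whenever $C_\nu$ satisfies
  \eqref{eq:rate}, and Theorem~\ref{thr:lower} shows that it is not true
  in general. The value $C_\nu$ comes from the last display of the proof
  in \cite[\S4]{KS}. In the notation used there, the sum of
  $e^{-\epsilon L_n/16}$ over the scales $L_n>8\ell/(\alpha+3\epsilon)$
  is assigned the rate $\frac1{2(\alpha+3\epsilon)}$, whereas it gives
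  $\frac{\epsilon}{2(\alpha+3\epsilon)}$. Lemmas 4.2 and 4.3
  of~\cite{KS} require $\epsilon\le\alpha\mu/8$,
  $\beta\ge4(p+d)/(\alpha\mu)$ and $\epsilon<2d/\beta$. Once the factor
  $\epsilon$ is restored, the rate is therefore less than
  \begin{equation*}
    \frac{\epsilon}{2\alpha}\ \le\
    \mu\,\min\Bigl\{\frac1{16},\frac{d}{4(p+d)}\Bigr\},
  \end{equation*}
  which is at most one eighth of the upper limit in \eqref{eq:rate}.
\end{Rem}

\subsection{Outline of the proof}
Applied to a single site $S=\{z\}$, assumption (A3) says that the
eigenfunctions centered at $z$ have $M(\psi;z)\le t$, except with
probability $O(t^{-2})$. The size of the region does not enter. Hence
the theorem already holds \emph{in the mean}, for all $\ell$ at once,
and there is no need to descend to cubes of side $\ell$ in order to
detect an onset length $\ell$. Cubes are needed only to supply
independence, and for this the single side length $(\log L)^2$ is
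enough.

The one obstacle is that localization centers can jump when an
eigenfunction is replaced by its approximation in a cube. We therefore
maximize $M(\psi;y)$ over all sites $y$ at which $|\psi|$ reaches
\emph{half} of its maximum. The resulting quantity $W(\psi)$ still has
bounded moments of order less than one (Lemma~\ref{le:moment}), and it
controls the onset length of an eigenfunction close to $\psi$
(Lemma~\ref{le:local}). A Chernoff bound for the sum of these
quantities completes the proof.

\section{The proofs of Theorem \ref{thr:main} and Corollary
  \ref{cor:infinite}}
\label{sec:proof}
Throughout this section $0<\nu<\mu$. Two elementary inequalities hold
for every normalized $\psi$. First, since
$e^{\nu t_+}\le1+e^{\mu t}$ for all real $t$,
\begin{equation}
  \label{eq:basic}
  M^\nu_\ell(\psi;y)\ \le\ 1+e^{-\mu\ell}M(\psi;y).
\end{equation}
Second, for $0<s\le1$, summing
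$|\psi(x)|^2\le\|\psi\|_\infty|\psi(x)|^s$ over $x$ gives
\begin{equation}
  \label{eq:sup}
  \|\psi\|_\infty^{-1}\ \le\ \sum_x|\psi(x)|^s .
\end{equation}
For a normalized, finitely supported $\psi$, define
\begin{equation*}
  W(\psi)\ :=\ \max\bigl\{M(\psi;y)\ :\
  |\psi(y)|\ge\tfrac12\|\psi\|_\infty\bigr\}\ \ge\ 1 .
\end{equation*}
For a finite region $B$, let $\Fc(B)$ consist of one normalized
eigenfunction for each simple eigenvalue of $H_B$ in $\IAL$. The choice
of phases does not affect $W$.

\begin{Le}
  \label{le:moment}
  For each $0<\theta<1$ there is $K\ge1$ such that, for every finite
  region $B$,
  \begin{equation*}
    \esp\sum_{\psi\in\Fc(B)}W(\psi)^\theta\ \le\ K\,\#B .
  \end{equation*}
\end{Le}
\begin{proof}
  Let $\psi\in\Fc(B)$, $z\in\Cc(\psi)$ and $M=M(\psi;z)$, so that
  $|\psi(x)|\le Me^{-\mu|x-z|}$ for all $x$. If
  $|\psi(y)|\ge\frac12\|\psi\|_\infty$, it follows that
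  $e^{\mu|y-z|}\le2M/\|\psi\|_\infty$. As
  $M(\psi;y)\le e^{\mu|y-z|}M$, we get
  $W(\psi)\le2M^2/\|\psi\|_\infty$. By \eqref{eq:sup} with
  $s=(1-\theta)/3$, we also have $\|\psi\|_\infty^{-1}\le DM^s$, where
  $D=\sum_{x\in\Z^d}e^{-s\mu|x|}$. Hence
  \begin{equation*}
    W(\psi)^\theta\ \le\ 2M^{2\theta}\|\psi\|_\infty^{-1}
    \ =\ 2M^{2\theta}\|\psi\|_\infty^{-3}\,|\psi(z)|^2
    \ \le\ 2D^3M^{1+\theta}\,|\psi(z)|^2 .
  \end{equation*}
  Let $m_z$ be the maximum of $M(\psi;z)$ over the $\psi\in\Fc(B)$ with
  $z\in\Cc(\psi)$, and $m_z=0$ if there are none. Bessel's inequality
  $\sum_\psi|\psi(z)|^2\le1$ yields
  \begin{equation*}
    \sum_{\psi\in\Fc(B)}W(\psi)^\theta\ \le\
    2D^3\sum_{z\in B}m_z^{1+\theta}.
  \end{equation*}
  By (A3) for the region $B$ and $S=\{z\}$, one has
  $\pro(m_z>t)\le\AAL^2t^{-2}$ for all $t>0$. Since $1+\theta<2$, the
  moment $\esp\,m_z^{1+\theta}$ is bounded uniformly in $B$ and $z$.
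\end{proof}

The second lemma is deterministic.
\begin{Le}
  \label{le:local}
  Let $\varphi$ be a normalized eigenfunction of $H_\Omega$ with
  eigenvalue $E$, and let $y\in\Cc(\varphi)$ satisfy $M(\varphi;y)\le T$.
  Let $B\subset\Omega$ be a finite region containing every $x\in\Omega$
  with $|x-y|\le R$. Suppose that, for some $0<\delta\le1$, the
  projection $P=\car_{[E-\delta,E+\delta]}(H_B)$ has rank at most one and
  \begin{equation}
    \label{eq:eta}
    \eta\ :=\ 2(1+\|\Delta\|)\,\frac T\delta\,e^{-\mu R}\ \le\
    \frac14\min\bigl\{e^{-\nu R},(\#B)^{-1/2}\bigr\}.
  \end{equation}
  Then the range of $P$ is spanned by a normalized $\psi$ such that
  \begin{equation*}
    \|\varphi-\psi\|\ \le\ \eta\qquad\text{and}\qquad
    e^{\mu\ell_\nu(\varphi;y)}\ \le\ 2e^\mu\,W(\psi).
  \end{equation*}
\end{Le}
\begin{proof}
  Put $u=\car_B\varphi$. Then $\|\varphi-u\|\le Te^{-\mu R}$, and the
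  eigenvalue equation gives $(H_B-E)u=\car_B\Delta(\varphi-u)$. By the
  spectral theorem,
  \begin{equation*}
    \|\varphi-Pu\|\ \le\ \|\varphi-u\|+\delta^{-1}\|(H_B-E)u\|\ \le\
    \eta/2 .
  \end{equation*}
  Thus $Pu\ne0$, and $\psi=Pu/\|Pu\|$ satisfies
  $\|\varphi-\psi\|\le\eta$. Since
  $\|\psi\|_\infty\ge(\#B)^{-1/2}\ge4\eta$,
  \begin{equation*}
    |\psi(y)|\ \ge\ \|\varphi\|_\infty-\eta\ \ge\ \|\psi\|_\infty-2\eta
    \ \ge\ \tfrac12\|\psi\|_\infty ,
  \end{equation*}
  and therefore $M(\psi;y)\le W(\psi)$. Now write
  $\varphi=\chi\psi+\chi(\varphi-\psi)+(1-\chi)\varphi$, where $\chi$ is
  the indicator of $\{x:|x-y|\le R\}$. The triangle inequality,
  \eqref{eq:basic} and \eqref{eq:eta} give
  \begin{equation*}
    M^\nu_\ell(\varphi;y)\ \le\ M^\nu_\ell(\psi;y)+e^{\nu R}\eta
    +e^{-(\mu-\nu)R}\,T\ \le\ 1+e^{-\mu\ell}W(\psi)+\tfrac14+\tfrac14 .
  \end{equation*}
  The right side is at most $2$ for
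  $\ell=\lceil\mu^{-1}\log(2W(\psi))\rceil$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:main}]
  Fix $\theta$ with $c/\mu<\theta<1$, and take $K$ from
  Lemma~\ref{le:moment}. Below, $L$ is large, with a threshold that does
  not depend on $\Omega$ or $x_0$. Set
  \begin{equation*}
    R=\lceil(\log L)^2\rceil,\qquad T=2\AAL L^{(p+d)/2},\qquad
    \delta=L^{-p-d-1},\qquad \tau=L^d/R^{d+1}.
  \end{equation*}
  The cubes $\Lambda_R(Rk)$, $k\in\Z^d$, partition $\Z^d$. Let $\Gc$ be
  the set of $k$ for which $\Lambda_R(Rk)$ meets $\Lambda$, so that
  $\#\Gc\le(2L/R)^d$. For $k\in\Gc$, put
  \begin{equation*}
    B_k\ =\ \Lambda_{3R}(Rk)\cap\Omega,\qquad
    X_k\ =\ \sum_{\psi\in\Fc(B_k)}\min\{W(\psi)^\theta,\tau\}.
  \end{equation*}
  By Lemma~\ref{le:moment}, $\sum_{k\in\Gc}\esp X_k\le K_1L^d$ with
  $K_1=6^dK$. Consider the following three events.
  \begin{enumerate}
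  \item[(G1)] $M(\varphi;y)\le T$ for every normalized eigenfunction
    $\varphi$ of $H_\Omega$ with eigenvalue in $[a,b]$ and every
    $y\in\Cc(\varphi)\cap\Lambda$.
  \item[(G2)] $\tr\car_{[E-\delta,E+\delta]}(H_{B_k})\le1$ for all
    $E\in[a,b]$ and $k\in\Gc$.
  \item[(G3)] $\sum_{k\in\Gc}X_k\le3^{d+1}K_1L^d$.
  \end{enumerate}

  By (A3) with $S=\Lambda$, the event (G1) fails with probability at
  most $\frac14L^{-p}$. Each interval in (G2) is contained in an
  interval of radius $2\delta$ centered at a point of
  $(a+\delta\Z)\cap[a,b]$. So, by (A4), the event (G2) fails with
  probability at most
  \begin{equation*}
    \#\Gc\,\Bigl(1+\frac{b-a}\delta\Bigr)A_M(3R)^{2d}(2\delta)^2
    \ =\ O(R^dL^{-p-1}).
  \end{equation*}
  For (G3), split $\Gc$ into $3^d$ classes according to $k$ modulo
  $3\Z^d$. Within a class $\Gc'$ the regions $B_k$ are disjoint, so the
  $X_k$ are independent. They take values in $[0,h]$, where
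  $h=(3R)^d\tau=3^dL^d/R$. Markov's inequality and the bound
  $e^t\le1+2t$ on $[0,1]$ give
  \begin{equation*}
    \pro\Bigl(\sum_{k\in\Gc'}X_k>3K_1L^d\Bigr)\ \le\
    e^{-3K_1L^d/h}\prod_{k\in\Gc'}\Bigl(1+\frac{2\,\esp X_k}h\Bigr)
    \ \le\ e^{-K_1L^d/h}\ \le\ e^{-R}.
  \end{equation*}
  Thus (G3) fails with probability at most $3^de^{-(\log L)^2}$. The
  three events therefore hold together with probability larger than
  $1-L^{-p}$. From now on we suppose that they do.

  Let $(\varphi_j)$ be a family as in the definition of $\Nc(\ell)$,
  with centers $y_j\in\Lambda$ such that
  $\ell_\nu(\varphi_j;y_j)\ge\ell$. Define $k_j\in\Gc$ by
  $y_j\in\Lambda_R(Rk_j)$. By (G1) and (G2), Lemma~\ref{le:local} applies
  to $\varphi_j$ with $B=B_{k_j}$; condition \eqref{eq:eta} holds because
  $e^{-(\mu-\nu)R}$ decays faster than any power of $L$. Since
  $[a-\delta,b+\delta]\subset\IAL$, the resulting $\psi_j$ belongs to
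  $\Fc(B_{k_j})$ up to a phase. For $i\ne j$ we have
  $|\langle\psi_i,\psi_j\rangle|\le2\eta<1$, so no two of the $\psi_j$
  are proportional. Each $j$ thus accounts for its own term in
  $\sum_kX_k$, and this term is at least
  $(2e^\mu)^{-1}\min\{e^{\theta\mu\ell},\tau\}$. By (G3), with
  $K_2=2e^\mu3^{d+1}K_1$,
  \begin{equation*}
    \Nc(\ell)\ \le\ K_2\max\bigl\{L^de^{-\theta\mu\ell},R^{d+1}\bigr\}.
  \end{equation*}
  This gives \eqref{eq:main1} with $\ell_0=(\log K_2)/(\theta\mu-c)$.

  Finally, \eqref{eq:basic} and (G1) show that $\Nc(\ell)=0$ unless
  $e^{\mu\ell}\le e^\mu T$. In that case
  $L^de^{-c\ell}\ge e^{-c}L^dT^{-c/\mu}$. If $c<2d\mu/(p+d)$, the right
  side is a constant times a positive power of $L$, and so exceeds
  $(\log L)^{2d+3}$. Hence \eqref{eq:main2} follows from
  \eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
  Choose $0<s<1$ and $c'$ with $(1+s)c<c'<\mu$. By (A3) and
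  \eqref{eq:basic}, almost surely all the lengths
  $r_j=\ell_\nu(\varphi_j;y_j)$ are finite, and
  $|\varphi_j(x)|\le2e^{-\nu(|x-y_j|-r_j)}$. This gives
  \eqref{eq:pointwise} with
  $\ell_j=r_j+\nu^{-1}\log(2/\|\varphi_j\|_\infty)$. Inserted in
  \eqref{eq:sup}, the same bound gives $\ell_j\le(1+s)r_j+C$, where $C$
  depends only on $d$, $\nu$ and $s$. Now apply \eqref{eq:main1} with the
  rate $c'$, $p=2$, $\Omega=\Z^d$ and $\Lambda=\Lambda_{2L+1}(0)$. By the
  Borel--Cantelli lemma, almost surely the left side of
  \eqref{eq:density} is at most $e^{-c'(\ell-C)/(1+s)}$ for all
  $\ell\ge(1+s)\ell_0+C$. For large $\ell$ this is at most $e^{-c\ell}$.
\end{proof}

\section{The proof of Theorem \ref{thr:lower}}
\label{sec:lower}
Since $Le^{-c\ell}<1$, it suffices to find one eigenfunction with onset
length at least $\ell$. We do so by making the potential small on an
interval whose length is of order $\log L$.

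Fix $\epsilon>0$ with $[-4\epsilon,4\epsilon]\subset[a,b]$ and
$20\epsilon\le\nu$. Put $q=\pro(|\omega_0|\le\epsilon)>0$ and
$\kappa=5\log(1/q)$. Let $n$ be the smallest odd integer with
$n\ge5(\frac1c+\frac1\nu)\log L$. For large $L$ we have
$\{0,\dots,n+1\}\subset\Lambda$, and the event that
$|\omega_x|\le\epsilon$ for all $1\le x\le n$ has probability
\begin{equation*}
  q^n\ \ge\ q^2L^{-\kappa(\frac1c+\frac1\nu)}\ >\ L^{-p}.
\end{equation*}
We work on this event.

Let $u(x)=\sqrt{2/(n+1)}\,\sin(\pi x/2)$ for $1\le x\le n$, and $u(x)=0$
otherwise. Then $\|u\|=1$, and $\Delta u$ vanishes except at $0$ and
$n+1$. Hence $\|H_\Lambda u\|\le2/\sqrt{n+1}+\epsilon\le2\epsilon$ for
large $L$, and the spectral measure of $u$ gives mass at least $\frac34$
to $[-4\epsilon,4\epsilon]$. As $\ell^2(\Lambda)$ has dimension $L$,
some normalized eigenfunction $\varphi$, with eigenvalue
$|E|\le4\epsilon$, satisfies $|\langle\varphi,u\rangle|^2\ge\frac3{4L}$.
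By the Cauchy--Schwarz inequality,
\begin{equation}
  \label{eq:mass}
  \max_{1\le x\le n}|\varphi(x)|^2\ \ge\ \frac3{4Ln}\ \ge\ L^{-2}.
\end{equation}
For $1\le x\le n$, the eigenvalue equation reads
\begin{equation*}
  v_x\ =\ \begin{pmatrix}E-\omega_x&-1\\1&0\end{pmatrix}v_{x-1},
  \qquad\text{where }
  v_x=\begin{pmatrix}\varphi(x+1)\\\varphi(x)\end{pmatrix}.
\end{equation*}
This matrix and its inverse are within $5\epsilon$ of rotations, so
their norms are at most $1+5\epsilon\le e^{\nu/4}$. By \eqref{eq:mass},
both $\|v_0\|$ and $\|v_n\|$ are therefore at least
$L^{-1}e^{-\nu n/4}$.

Let $y$ be any center of $\varphi$; it lies in $\Lambda$ because
$\Omega=\Lambda$. One of the pairs $\{0,1\}$ and $\{n,n+1\}$ is at
distance at least $(n-1)/2$ from $y$. With $r=\ell_\nu(\varphi;y)$, we
conclude that
\begin{equation*}
  2\ \ge\ M^\nu_r(\varphi;y)\ \ge\
  e^{\nu(\frac{n-1}2-r)}\,L^{-1}e^{-\nu n/4}.
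\end{equation*}
For large $L$, it follows that
\begin{equation*}
  r\ \ge\ \frac n4-\frac12-\frac{\log(2L)}\nu\ \ge\ \frac5{4c}\log L\
  \ge\ \ell .
\end{equation*}
Thus $\Nc(\ell)\ge1$, and Theorem~\ref{thr:lower} is proved. \qed

\end{document}
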